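# One bit and an arbitrarily slow clock suffice for all Borel–Muller payoffs in countable MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parity objectives in countable Markov decision processes require infinite memory. The best known upper bound is an exact step counter plus one bit. We strengthen this bound in two directions at once. The parity objective can be replaced by any bounded Borel function of countably many Büchi events, and the step counter can be replaced by any unbounded clock, however slow, even a random one. One bit still suffices, both for ε-optimal strategies and for optimal strategies where they exist. For every payoff in this class we determine whether ε-optimal play needs the bit and whether it needs the clock. As corollaries, the memory needed for parity can grow arbitrarily slowly, and we settle a question of Mayr and Munday on strict limsup objectives.

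## 1. Introduction

### 1.1 Setting

An *MDP* consists of a countable state set $S$ and, for each $s\in S$, a nonempty countable set $\Gamma(s)$ of probability distributions on $S$, called *actions*. A *strategy* maps each history $s_0a_0\dots s_n$ to a distribution on $\Gamma(s_n)$. It is *MD* if it is memoryless and deterministic, and *Markov* if it depends only on $(n,s_n)$.

The model with controlled and random states used in [1] is a special case, and its finitely branching MDPs have finite action sets. Conversely, inserting a random state for each pair $(s,a)$ converts our model into that one.

Given sets $A_1,A_2,\dots\subseteq S$, the *type* of a play $\omega=s_0s_1\dots$ is the point $\tau(\omega)$ of Cantor space defined by

$$\tau_i(\omega)=1\iff \omega\text{ visits }A_i\text{ infinitely often}.$$

A **Borel–Muller payoff** is a function $f=\varphi\circ\tau$, where $\varphi$ is Borel with values in $[0,1]$. Up to scaling, these are exactly the bounded payoffs measurable in the σ-algebra generated by all Büchi events. They include:

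- parity, Rabin and Streett objectives with finitely or countably many priorities or pairs;
- all Muller objectives;
- transience, meaning that no state is visited infinitely often;
- every bounded Borel function of the set of accumulation points of a bounded reward sequence, such as its limsup or liminf.

The *value* is $v(s)=\sup_\sigma E_s^\sigma f$. We call a strategy **strongly ε-optimal** if it is ε-optimal from every state and optimal from every state that has an optimal strategy.

A **clock** is a nondecreasing unbounded sequence $\kappa_0\le\kappa_1\le\cdots$ of natural numbers. A clock may be random. In that case it has a given law, is drawn independently of the MDP's transitions, and payoffs are averaged over it.

A *κ-strategy* chooses $a_n$ as a deterministic function of $(\kappa_n,s_n)$. A *one-bit κ-strategy* computes $(a_n,b_{n+1})$ as a deterministic function of $(\kappa_n,s_n,b_n)$, where $b_n\in\{0,1\}$. Neither has access to $n$. The *step counter* is the clock $\kappa_n=n$.

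### 1.2 Previous results

Kiefer, Mayr, Shirmohammadi and Wojtczak [1] determined which levels of the parity hierarchy admit MD strategies and which require infinite memory.

The best known upper bound for parity is due to Kiefer, Mayr, Shirmohammadi and Totzke [3, Theorems 1 and 2]. With finitely many priorities, deterministic strategies using **the step counter and one bit** suffice for ε-optimal play, and for optimal play where it is possible. Already for Büchi objectives, neither the step counter alone nor finite memory suffices [1, 2].

Several other objectives have been treated individually:

- Transience admits MD strategies [4].
- Mayr and Munday [6] determined the strategy complexity of $\limsup\ge0$ and $\liminf\ge0$. In a footnote to their introduction they leave open the complexity of optimal strategies for $\limsup>0$.
- The Büchi upper bound extends to concurrent games [5].

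For *finite* state spaces, Hill [8] proved that Markov strategies are ε-optimal for shift- and permutation-invariant payoffs.

For Muller objectives in countable MDPs, one can reduce to parity or use the commitment argument in the introduction of [3]. Either way, the number of extra bits grows with the number of colours. I know of no previous general bound for countably many colours, and of no previous upper bound for parity that uses a slow clock.

### 1.3 New results

**Theorem 1.** For every countable MDP, every Borel–Muller payoff, every clock $\kappa$ and every $\varepsilon>0$, there is a strongly ε-optimal one-bit κ-strategy.

The two main theorems of [3] follow by taking finitely many priorities and $\kappa_n=n$. Theorem 1 is stronger even for parity, because the clock is arbitrary. It is also stronger for the step counter, because the class of payoffs is larger.

The hypothesis on the clock cannot be weakened. A bounded deterministic clock is eventually constant and so gives only finite memory, which fails by [1]. The theorem also does not extend to all shift-invariant payoffs, since liminf mean payoff needs more than a step counter plus finite memory [7].

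Call $\varphi$ *antitone* if $x\le y$ coordinatewise implies $\varphi(x)\ge\varphi(y)$.

**Theorem 2.** Fix a Borel function $\varphi$.

1. If $\varphi$ is antitone, strongly ε-optimal κ-strategies exist for every deterministic clock and every $\varepsilon>0$. No bit is needed.
2. If $\varphi$ is antitone and all action sets are finite, strongly ε-optimal MD strategies exist for every $\varepsilon>0$.
3. If $\varphi$ is not antitone, then for some $\varepsilon>0$ there is a finitely branching MDP, with suitable sets $A_i$, that has no ε-optimal randomized Markov strategy. The same holds for randomized finite-memory strategies.
4. If $\varphi$ is antitone and not constant, then for some $\varepsilon>0$ there is an MDP with no ε-optimal randomized finite-memory strategy.

This classifies ε-optimal play for every nonconstant $\varphi$:

| | finitely branching | arbitrary branching |
|---|---|---|
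| $\varphi$ antitone | MD | any deterministic clock |
| $\varphi$ not antitone | any clock and one bit | any clock and one bit |

If only optimal strategies are wanted, some non-antitone payoffs need less, for example Büchi objectives [1]. We do not classify those cases.

The next corollary shows that the infinite-memory lower bounds of [1] cannot be strengthened to any rate of growth.

**Corollary 3.** Let $G:\mathbb N\to\{1,2,\dots\}$ be nondecreasing and unbounded. Every Borel–Muller payoff has a strongly ε-optimal strategy, implemented by a probabilistic transducer as in [1], that uses at most $2G(n)$ memory modes up to time $n$. This bound holds for all $n$ with probability at least $1-\varepsilon$, and for all large $n$ almost surely.

The last corollary answers the question in [6]. We put rewards on states; as noted there, state rewards and transition rewards encode each other.

**Corollary 4.** Let $r:S\to\mathbb R$. Optimal strategies for $\limsup r(s_n)>0$, where they exist, can be chosen deterministic with a step counter and one bit. Neither randomized Markov nor randomized finite-memory strategies suffice, even for almost-sure winning in finitely branching MDPs.

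### 1.4 Method

We turn the problem into one of winning almost surely at arbitrarily small expected cost. Two perturbations then simplify the objective, each at an arbitrarily small price. The first makes a countable-valued invariant of the play readable from the current state (Lemma 8). The second replaces a co-Büchi constraint by a cost and a Büchi target (Lemma 9). Iterating them leaves countably many Büchi targets, which can be visited one per phase.

Several ingredients come from earlier work. Lévy's law is central in [3]. Safe sets with two thresholds come from [1], and the use of a bit to mean "done in this phase" comes from [2]. Identity (3) below is the thrifty/equalizing decomposition of Dubins and Savage [11]. Restarting a failing strategy and reweighting costs by a potential are standard devices. Arbitrarily slow memory growth through randomized updates was obtained for the Big Match in [10].

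## 2. Notation and quoted facts

For a bounded function $g$ on $S$ and an action $a$, write $ag=\sum_t a(t)g(t)$. Let $\mathcal F_n$ be generated by the history up to $s_n$. The *residual strategy* after a history of positive probability is the continuation of the strategy from that history.

The event $\mathsf{GF}X$ means that $X$ is visited infinitely often, and $\mathsf{FG}X$ means that the play eventually stays in $X$. For $B\subseteq S\times S$, a *$B$-step* is a time $n$ with $(s_n,s_{n+1})\in B$. The event $\mathrm{Fin}(B)$ means that there are finitely many $B$-steps.

Besides standard martingale theory and discounted dynamic programming [12], we use the following facts.

- **(L)** Lévy's law in dominated form: if $Z_n\to Z$ almost surely, all these variables are $\mathcal F_\infty$-measurable, and $\sup_n|Z_n|$ is integrable, then $E[Z_n\mid\mathcal F_n]\to Z$ almost surely.
- **(O)** Ornstein's theorem ([9, Theorem B]; see also [1]): for a reachability objective in a countable MDP and $\delta>0$, some MD strategy is δ-optimal from every state.
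- **(N1)** There is a finitely branching MDP with a state of Büchi value 1 from which every randomized Markov strategy wins with probability 0 [2].
- **(N2)** The same holds for randomized finite-memory strategies [1, Proposition 2, credited there to Krčál].
- **(N3)** There is an MDP with a state of co-Büchi value 1 from which every randomized finite-memory strategy wins with probability 0 [1, Theorem 4].

## 3. Tasks and prices

A *cost* is a bounded function $c(s,a)\ge0$. We write $\Sigma c=\sum_{n\ge0}c(s_n,a_n)$, and abbreviate partial sums in the same way. A set of plays is *invariant* if it is Borel and membership is unaffected by deleting the first state.

A *task* $(W,c)$ consists of an invariant set and a cost. Its *price* is the function

$$h(s)=\inf\{E_s^\sigma\Sigma c:\ P_s^\sigma(W)=1\}.$$

The task is *free* if $h\equiv0$. Bounds on prices are meant to hold at every state.

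**Lemma 5 (restarting).** Suppose that from every state some strategy achieves $W$ with probability at least $1/2$ and has expected cost at most $\eta$. Then $(W,c)$ has price at most $3\eta$.

*Proof.* Follow such a strategy until its conditional probability of achieving $W$ drops below $1/4$. Then restart with such a strategy for the current state, and so on.

If an attempt is abandoned with probability $q$, then $1/2\le q/4+1-q$, so $q\le2/3$. Hence the expected number of attempts is at most 3, and the expected cost is at most $3\eta$. By (L), an attempt that is never abandoned achieves $W$ almost surely. ∎

**Lemma 6 (reduced costs).** Let $(W,c)$ have bounded price $h$, and put

$$\hat c(s,a)=c(s,a)+ah-h(s).$$

Then $\hat c$ is a cost and $(W,\hat c)$ is free. Moreover, let $W'\subseteq W$ be invariant and let $d$ be a cost. If $(W',\hat c+d)$ has price at most $\eta$, then the price $h'$ of $(W',c+d)$ satisfies $h\le h'\le h+\eta$.

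*Proof.* Playing $a$ and then nearly attaining the price shows that $h(s)\le c(s,a)+ah$. So $\hat c\ge0$. For every strategy and all $m\le N$, telescoping gives

$$E\sum_{m\le n<N}c=E\sum_{m\le n<N}\hat c+Eh(s_m)-Eh(s_N).\tag{1}$$

If the strategy achieves $W$ almost surely, so do its residual strategies, and therefore $Eh(s_N)\le E\sum_{n\ge N}c$. Then (1) gives $E\Sigma\hat c\le E\Sigma c-h(s_0)$, which proves freeness.

For an arbitrary strategy, (1) gives $E\Sigma c\le E\Sigma\hat c+h(s_0)$. This proves $h'\le h+\eta$. The inequality $h\le h'$ is immediate. ∎

**Lemma 7 (cheap reachability).** Let $c$ be a cost and $\theta$ the hitting time of a set $X$.

(a) Suppose that from every state some strategy satisfies $E[\exp(-\sum_{n<\theta}c);\ \theta<\infty]\ge2/5$. Then one MD strategy satisfies $P(\theta<\infty)=1$ and $E\sum_{n<\theta}c\le2$ from every state.

(b) If $(W,c)$ is free and $W\subseteq\mathsf{GF}X$, then the conclusion of (a) holds with any $\delta>0$ in place of 2.

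*Proof.* (a) Modify the MDP so that action $a$ at $s\notin X$ leads to a losing sink with probability $1-e^{-c(s,a)}$ and otherwise acts as before. The expectation in (a) is the probability of reaching $X$ in this MDP. By (O), there is an MD strategy $\pi$ for which this probability $y(s)$ is at least $1/3$ for all $s\in S$.

Now use $\pi$ in the original MDP. It reaches $X$ with probability at least $1/3$ from every state, and hence almost surely, by (L). For $s\notin X$ and $a=\pi(s)$,

$$ay=e^{c(s,a)}y(s)\ge y(s)+c(s,a)/3.$$

Since $y$ takes values in $[1/3,1]$, summing up to time $\theta$ gives $E\sum_{n<\theta}c\le2$.

(b) Apply (a) to the cost $2c/\delta$. Its hypothesis follows from freeness and Jensen's inequality. ∎

## 4. Two perturbations

The first lemma removes the need to remember in which way one is trying to win.

**Lemma 8 (labelling).** Let $(W,c)$ be free. Let $\lambda:W\to\Lambda$ have invariant fibres, with $\Lambda$ countable, and let $0<\eta\le1/2$. Then there is a map $\ell:S\to\Lambda$ such that $(W',c)$ has price at most $6\eta$, where

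$$W'=\{\omega\in W:\ \ell(s_n)=\lambda(\omega)\text{ for all large }n\}.$$

*Proof.* Identify $\Lambda$ with a subset of $\{1,2,\dots\}$ and put $W^m=\lambda^{-1}(m)$. Let $Z_m$ be the set of states $s$ from which some strategy $\sigma_{s,m}$ satisfies

$$P(\text{not }W^m)+E\Sigma c<\eta2^{-m}.$$

Under any strategy of finite expected cost, (L) gives

$$E\Big[1_{\text{not }W^m}+\sum_{i\ge n}c\ \Big|\ \mathcal F_n\Big]\longrightarrow1_{\text{not }W^m}.$$

Considering residual strategies, we conclude that almost every play in $W^m$ satisfies $\mathsf{FG}Z_m$.

On $Z=\bigcup_mZ_m$ put $\ell(s)=\min\{m:s\in Z_m\}$. Define $\ell$ arbitrarily elsewhere.

From any state, play as follows. Start with a strategy that achieves $W$ almost surely at expected cost at most $\eta$. It reaches $Z$ almost surely. At the first state $s\in Z$, switch to $\sigma_{s,\ell(s)}$. Afterwards, whenever the play visits a state $t\in Z$ whose label is smaller than the label currently pursued, switch to $\sigma_{t,\ell(t)}$.

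The pursued labels strictly decrease. So each label is taken up at most once, and there is a last one, $M$. The expected cost is at most $\eta+\sum_m\eta2^{-m}\le2\eta$.

If $M=m$, the strategy started for $m$ is followed forever. Hence

$$P(M=m\text{ and not }W^m)\le\eta2^{-m},$$

and the play lies in $W^M$ with probability at least $1-\eta\ge1/2$. Almost every such play eventually stays in $Z_M$. After its last switch it visits no $Z_m$ with $m<M$. Thus $\ell(s_n)=M$ eventually, and the play lies in $W'$.

Since $W'$ is invariant, Lemma 5 finishes the proof. ∎

**Lemma 9 (co-Büchi constraints as costs).** Let $(W,c)$ be free, let $W\subseteq\mathrm{Fin}(B)$, and let $\eta>0$. There are a cost $d$ and a set $T\subseteq S$ such that:

(i) $(W\cap\mathsf{FG}T,\ c+d)$ has price at most $5\eta$;

(ii) under every strategy with $E\Sigma d<\infty$, almost every play in $\mathsf{GF}T$ lies in $\mathrm{Fin}(B)$.

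*Proof.* Define

$$u(s)=\sup\{\eta P_s^\sigma(\text{no }B\text{-step})-E_s^\sigma\Sigma c:\ P_s^\sigma(W)=1\}.$$

By freeness, $0\le u\le\eta$. Under any strategy that achieves $W$ almost surely with $E\Sigma c<\infty$, (L) gives

$$u(s_n)\ge E\Big[\eta1_{\{\text{no }B\text{-step at times}\,\ge n\}}-\sum_{i\ge n}c\ \Big|\ \mathcal F_n\Big]\longrightarrow\eta.\tag{2}$$

For a bounded function $y$, write $Qy(s,a)=\sum_{t:(s,t)\notin B}a(t)y(t)$. Put

$$z(s,a)=c(s,a)+u(s)-Qu(s,a).$$

Then $z\ge0$. To see this, play $a$. After a $B$-step, achieve $W$ at nearly zero cost, and after any other step nearly attain $u$. This shows $u(s)\ge Qu(s,a)-c(s,a)$.

Now define

$$g=(u-\eta/2)^+,\qquad d(s,a)=\big(g(s)-Qg(s,a)\big)^+,\qquad T=\{u>3\eta/4\}.$$

If $u(s)\le\eta/2$, then $d(s,a)=0$. If $u(s)>\eta/2$, then $Qg\ge Qu-\eta/2$ gives $g(s)-Qg(s,a)\le u(s)-Qu(s,a)\le z(s,a)$. Hence $d\le z$ everywhere.

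*Proof of (i).* For each $s$ with $u(s)>\eta/2$, choose a strategy $\sigma_s$ for which the expression defining $u(s)$ exceeds $\eta/2$. It achieves $W$ almost surely, makes no $B$-step with probability greater than $1/2$, and has $E\Sigma c\le\eta/2$.

Let $\theta\le\infty$ be its first $B$-step. For every $n$,

$$E[u(s_n)-Qu(s_n,a_n);\ \theta\ge n]=E[u(s_n);\ \theta\ge n]-E[u(s_{n+1});\ \theta\ge n+1].$$

Summing over $n$ gives $E\sum_{n\le\theta}z\le E\Sigma c+\eta\le3\eta/2$. Therefore $E\sum_{n\le\theta}(c+d)\le2\eta$.

From any state, alternate between two modes.

- *Wait.* Follow a strategy that achieves $W$ almost surely with $E\Sigma c\le\eta/2$, until a state $s$ with $u(s)>\eta/2$ is reached. This happens almost surely by (2), and no $d$-cost is incurred before it.
- *Attempt.* Follow $\sigma_s$ up to and including its first $B$-step.

Each attempt lasts forever with conditional probability greater than $1/2$, so the expected number of rounds is at most 2. The expected $(c+d)$-cost is therefore at most $2(\eta/2+2\eta)=5\eta$. The last attempt achieves $W$ almost surely. Applying (2) to the combined strategy gives $\mathsf{FG}T$.

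*Proof of (ii).* Let $I_n$ be the indicator that $n$ is a $B$-step. By the definition of $d$,

$$E[g(s_{n+1})\mid\mathcal F_n,a_n]\ \ge\ g(s_n)-d(s_n,a_n)+E[g(s_{n+1})I_n\mid\mathcal F_n,a_n].$$

So $g(s_n)+\sum_{i<n}d$ is an $L^1$-bounded submartingale, and $g(s_n)$ converges almost surely. Summing the same inequality gives

$$E\sum_ng(s_{n+1})I_n\le\eta+E\Sigma d<\infty.$$

On $\mathsf{GF}T$ the limit of $g(s_n)$ is at least $\eta/4$. Hence $\sum_nI_n<\infty$ almost surely on that event. ∎

## 5. A normal form

Fix a Borel–Muller payoff $f=\varphi\circ\tau$ and $0<\varepsilon<1$, and write $\varepsilon_k=\varepsilon2^{-k}$. Let $O$ be the set of states that have an optimal strategy.

**Lemma 10 (from payoffs to tasks).** After deleting some actions and extending the sequence $(A_i)$, there is a free task $(W,c)$ with the following properties.

- $W=\tau^{-1}(Y)$ for a Borel set $Y$, which is downward closed if $\varphi$ is antitone.
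- Every remaining strategy that achieves $W$ almost surely from $s$ satisfies $Ef\ge v(s)-\varepsilon-E\Sigma c$, and it is optimal if $s\in O$.

Here $v$ and optimality refer to the original MDP.

*Proof.* Since $f$ is shift-invariant, $c(s,a):=v(s)-av$ is nonnegative. Under any strategy, $v(s_n)$ is therefore a bounded supermartingale, with some limit $v_\infty$. Also $v(s_n)\ge E[f\mid\mathcal F_n]\to f$, so $v_\infty\ge f$ almost surely. Telescoping gives

$$v(s_0)-Ef=E\Sigma c+E(v_\infty-f),\tag{3}$$

and both terms on the right are nonnegative.

An optimal strategy thus has $\Sigma c=0$ and $f=v_\infty$ almost surely. It also has $E[f\mid\mathcal F_n]=v(s_n)$, so its residual strategies are optimal and it stays in $O$. At each $s\in O$, delete all actions except those with $c(s,a)=0$ and $a(O)=1$. Optimal strategies remain available.

Put $w=v-\varepsilon1_{S\setminus O}$ and

$$W=\{f\ge\limsup_nw(s_n)\}.$$

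A play is in $W$ exactly when $f\ge q$ for every rational $q$ such that $\{w>q\}$ is visited infinitely often. Add the sets $\{w>q\}$ to the sequence $(A_i)$. Then $W=\tau^{-1}(Y)$ for a Borel set $Y$, and $Y$ is downward closed if $\varphi$ is antitone.

To prove freeness, follow a δ-optimal strategy of the original MDP until $O$ is reached, and then switch to an optimal strategy. The result is still δ-optimal and uses no deleted action. By (3), its expected cost is at most $\delta$. Almost every play that reaches $O$ lies in $W$. On the other plays, $W$ fails only if $v_\infty-f>\varepsilon$, which has probability at most $\delta/\varepsilon$ by (3). For $\delta\le\varepsilon/2$, Lemma 5 bounds the price by $3\delta$. So $(W,c)$ is free.

Finally, on $W$ we have $v_\infty-f\le\varepsilon$, and (3) gives the stated bound. From $s\in O$, every remaining strategy stays in $O$ at zero cost. There $W$ says that $f\ge v_\infty$, so (3) gives optimality. ∎

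From now on we work in this restricted MDP, with this task $(W,c)$.

**Proposition 11.** There are invariant sets $W\supseteq W_0\supseteq W_1\supseteq\cdots$, costs $c=c_0\le c_1\le\cdots$, and, for $k\ge1$, sets $T_k,U_k\subseteq S$ and $B_k\subseteq S\times S$ such that:

(a) the prices $h_k$ of $(W_k,c_k)$ satisfy $h_0=0$ and $h_{k-1}\le h_k\le h_{k-1}+\varepsilon_k$;

(b) $W_k\subseteq\mathsf{FG}T_k\cap\mathsf{GF}U_k$;

(c) under any strategy with $E\Sigma c_k<\infty$, almost every play in $\mathsf{GF}T_k$ lies in $\mathrm{Fin}(B_k)$;

(d) a play in $\bigcap_k\mathrm{Fin}(B_k)$ belongs to $W$ if it also lies in $\bigcap_k\mathsf{GF}U_k$, or if $Y$ is downward closed.

*Proof.* For each state $s$ and each $j\ge1$, choose a strategy that achieves $W$ almost surely from $s$ at expected cost at most $1/j$. The resulting law of $\tau$ is a Borel probability measure concentrated on $Y$. By inner regularity, it is concentrated on a countable union of compact subsets of $Y$.

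There are only countably many pairs $(s,j)$. We therefore obtain compact sets $K_1,K_2,\dots\subseteq Y$ such that $(W_0,c)$ is free for $W_0=\tau^{-1}(\bigcup_mK_m)$.

For $\omega\in W_0$, put

$$m(\omega)=\min\{m:\tau(\omega)\in K_m\},\qquad\lambda_k(\omega)=(m(\omega),\tau_1(\omega),\dots,\tau_k(\omega)).$$

The map $\lambda_k$ has invariant fibres and takes values in the countable set

$$\Lambda_k=\{(m,x_1,\dots,x_k):\ m\ge1,\ x\in K_m\}.$$

We construct stage $k$ by induction. Along with it we construct a map $\ell_k:S\to\Lambda_k$ such that $\ell_k(s_n)$ eventually equals $\lambda_k(\omega)$ on every play $\omega\in W_k$.

First apply Lemma 8, with $\lambda=\lambda_k$, to $W_{k-1}$ and the reduced cost of $(W_{k-1},c_{k-1})$. By Lemma 6, for small enough $\eta$ we obtain $\ell_k$ and a set $W_k'\subseteq W_{k-1}$ such that the price of $(W_k',c_{k-1})$ is at most $h_{k-1}+\varepsilon_k/2$.

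Let $B_k$ consist of all pairs $(s,t)$ for which at least one of the following holds:

- $\ell_k(s)\ne\ell_k(t)$;
- $k\ge2$ and $\ell_k(s)$ does not extend $\ell_{k-1}(s)$;
- $s\in A_k$ and the last entry of $\ell_k(s)$ is 0.

Let $U_k$ consist of $A_k$ together with all states whose label $\ell_k$ ends in 0. On $W_k'$ the labels are eventually correct, so $W_k'\subseteq\mathrm{Fin}(B_k)\cap\mathsf{GF}U_k$.

Next apply Lemma 9, with $B=B_k$, to $W'_k$ and the reduced cost of $(W_k',c_{k-1})$. This gives a cost $d_k$ and a set $T_k$. Put

$$W_k=W_k'\cap\mathsf{FG}T_k,\qquad c_k=c_{k-1}+d_k.$$

By Lemma 6, for small enough $\eta$ the price rises by at most a further $\varepsilon_k/2$. This proves (a) and (b). Property (c) follows from Lemma 9(ii), since $d_k\le c_k$.

For (d), take a play in $\bigcap_k\mathrm{Fin}(B_k)$. Each sequence $\ell_k(s_n)$ is eventually constant, and the eventual values extend one another. So there are a single $m$ and a single infinite sequence $x$ such that the $k$-th eventual value is $(m,x_1,\dots,x_k)$.

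Every prefix of $x$ is a prefix of a point of $K_m$. Since $K_m$ is closed, $x\in K_m\subseteq Y$. The third clause in the definition of $B_k$ gives $\tau\le x$, which suffices if $Y$ is downward closed. If the play visits every $U_k$ infinitely often, then $x_k=1$ forces $\tau_k=1$, and so $\tau=x\in Y$. ∎

Let $\hat c_k$ be the reduced cost of $(W_k,c_k)$. By Lemma 6, each task $(W_k,\hat c_k)$ is free. The next lemma shows that it is enough to control one of these costs at a time.

**Lemma 12 (phases).** Let $0=t_1\le t_2\le\cdots$ be deterministic times tending to infinity. Fix a strategy and an initial state, and suppose that

$$\Delta:=\sum_kE\sum_{t_k\le n<t_{k+1}}\hat c_k<\infty.$$

Then $E\Sigma c\le\Delta+\varepsilon$. If, in addition, every $T_j$ is almost surely visited infinitely often, then $\bigcap_j\mathrm{Fin}(B_j)$ holds almost surely.

*Proof.* Apply (1) in each phase. Using $h_0=0$, $h_N\ge0$ and Proposition 11(a),

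$$\sum_{k\le N}E\sum_{t_k\le n<t_{k+1}}c_k\ \le\ \Delta+\sum_{k\le N}E\,(h_k-h_{k-1})(s_{t_k})\ \le\ \Delta+\varepsilon.$$

The costs increase with $k$. So the same bound holds for $E\Sigma c$, and for $E\sum_{n\ge t_j}c_j$ for every $j$. Since $c_j$ is bounded, $E\Sigma c_j<\infty$. Now apply Proposition 11(c). ∎

## 6. Proof of Theorem 1

Enumerate $S$. Choose targets $X_k\in\{T_j,U_j:j\le k\}$ so that every $T_j$ and every $U_j$ is chosen infinitely often. By Proposition 11(b), $W_k\subseteq\mathsf{GF}X_k$. Lemma 7(b) gives an MD strategy $\pi_k$ that reaches $X_k$ almost surely from every state, with expected $\hat c_k$-cost at most $\varepsilon_k$ until then.

**The strategy.** We will choose thresholds $0=\rho_1<\rho_2<\cdots$ and "idle" MD strategies $\iota_k$. The play is in *phase $k$* while $\rho_k\le\kappa_n<\rho_{k+1}$. Phase $k$ thus occupies the possibly empty interval $[t_k,t_{k+1})$, where $t_k=\min\{n:\kappa_n\ge\rho_k\}$. These times are finite and tend to infinity.

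Start with $b_0=1$. In phase $k$, at state $s$ with bit $b$:

- if $b\equiv k\pmod2$ and $s\notin X_k$, play $\pi_k(s)$ and keep the bit;
- otherwise, play $\iota_k(s)$ and set the bit to $(k+1)\bmod2$.

This is a one-bit κ-strategy. Say that phase $k$ *fails* if $b_{t_k}\equiv k\pmod 2$ and $X_k$ is not visited during $[t_k,t_{k+1})$.

**Choice of the parameters.** Suppose that $\rho_1,\dots,\rho_k$ and $\iota_1,\dots,\iota_{k-1}$ have been chosen. For each initial state, they determine the joint law of the clock and the play up to time $t_k$.

If $\pi_k$ were followed from $t_k$ onwards, it would reach $X_k$ at an almost surely finite time. Also, $t_{k+1}\to\infty$ as $\rho_{k+1}\to\infty$. We can therefore choose $\rho_{k+1}$ so that phase $k$ fails with probability at most $2^{-k}$ from each of the first $k$ initial states. This probability does not depend on $\iota_k$ or on later choices.

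Next choose $L_k\ge1$ with $P(t_{k+1}>L_k)\le\varepsilon_k$. Freeness of $(W_k,\hat c_k)$ implies that $\inf_a\hat c_k(s,a)=0$ at every state. So we can choose $\iota_k$ with

$$\hat c_k(s,\iota_k(s))\le\varepsilon_k/L_k\quad\text{for all }s.$$

**All targets are visited.** By Borel–Cantelli, from every initial state almost surely only finitely many phases fail. If phase $k-1$ does not fail, then phase $k$ starts with $b\equiv k$. If phase $k$ does not fail either, it visits $X_k$. Hence all the sets $T_j$ and $U_j$ are almost surely visited infinitely often. By Fubini, this remains true after conditioning on almost any realization of the clock.

**The cost is small.** Fix such a realization, so that the times $t_k$ are deterministic. In phase $k$, the strategy $\pi_k$ is used only on an initial segment, which ends no later than the first visit to $X_k$. The expected $\hat c_k$-cost of the phase is therefore at most

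$$\varepsilon_k+\varepsilon_k\,t_{k+1}/L_k.$$

For almost every realization, $t_{k+1}\le L_k$ for all large $k$, and so $\Delta<\infty$ in Lemma 12. That lemma and Proposition 11(d) show that $W$ holds almost surely. By Lemma 10, the strategy is optimal from every state of $O$.

With probability at least $1-\varepsilon$, the clock satisfies $t_{k+1}\le L_k$ for *all* $k$. In that case $\Delta\le2\varepsilon$ and $E\Sigma c\le3\varepsilon$, so Lemma 10 gives expected payoff at least $v(s)-4\varepsilon$ from every state $s$. Averaging over the clock shows that the strategy is strongly $5\varepsilon$-optimal. Rescaling $\varepsilon$ proves the theorem. ∎

## 7. Proof of Theorem 2

In parts 1 and 2, $Y$ is downward closed. By Lemma 10 and Proposition 11(d), it suffices to achieve $\bigcap_j\mathrm{Fin}(B_j)$ almost surely from every state, with $E\Sigma c$ at most a fixed multiple of $\varepsilon$.

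### Part 1

Use phases as in Section 6. The times $t_k$ are now deterministic. Choose $X_k\in\{T_1,\dots,T_k\}$ so that every $T_j$ is chosen infinitely often. Then $W_k\subseteq\mathsf{FG}X_k$. We will play a single MD strategy throughout phase $k$.

Suppose the earlier phases are fixed, and put $\delta=\varepsilon_k\le1/2$. For $L\ge1$, let $\beta=\delta^{1/L}$ and

$$J_L(s)=\inf_\sigma E_s^\sigma\sum_n\beta^n\Big(2\delta^{-2}\hat c_k(s_n,a_n)+(1-\beta)1_{\{s_n\notin X_k\}}\Big).$$

Freeness of $(W_k,\hat c_k)$ gives $J_L\le1$. It also gives $J_L(s)\to0$ as $L\to\infty$. Indeed, take a strategy that achieves $W_k$ almost surely at very small cost. Its plays eventually stay in $X_k$, so the contribution of the second term tends to 0 by bounded convergence.

Choose $\rho_{k+1}$ so that $L=t_{k+1}-t_k\ge1$ satisfies $EJ_L(s_{t_k})\le\delta$ from each of the first $k$ initial states. Since this is a discounted problem with bounded costs, some MD strategy is within $\delta$ of $J_L$ from every state [12]. Play it in phase $k$.

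For $n<L$ we have $\beta^n\ge\delta$. So the expected $\hat c_k$-cost of the phase is at most $\delta(1+\delta)/2\le\delta$.

A play that misses $X_k$ throughout the phase incurs discounted cost at least $1-\beta^L\ge1/2$. From each of the first $k$ initial states, this event therefore has probability at most $4\delta$.

By Borel–Cantelli, every $T_j$ is almost surely visited infinitely often. Lemma 12 gives $\bigcap_j\mathrm{Fin}(B_j)$ almost surely and $E\Sigma c\le2\varepsilon$, from every state. ∎

### Part 2

Let $\sigma^*$ be the strategy from part 1 for the step counter, and put $\eta=10\varepsilon$.

*Combining the constraints.* Let $p_k(s,a)=a(\{t:(s,t)\in B_k\})$. By the conditional Borel–Cantelli lemma, under any strategy the events $\mathrm{Fin}(B_k)$ and $\{\Sigma p_k<\infty\}$ agree almost surely.

Choose $0<\alpha_k\le2^{-k}$ such that $P_s^{\sigma^*}(\alpha_k\Sigma p_k>2^{-k})\le2^{-k}$ for the first $k$ states $s$. Define the cost

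$$D=c/\eta+\sum_k\alpha_kp_k.$$

By Borel–Cantelli, $\Sigma D<\infty$ almost surely under $\sigma^*$ from every state. Under any strategy, $\Sigma D<\infty$ almost surely implies $\bigcap_k\mathrm{Fin}(B_k)$.

*A safe region.* Let $u(s)=\sup_\sigma E_s^\sigma e^{-\Sigma D}$. Since action sets are finite,

$$u(s)=\max_a e^{-D(s,a)}\,au.$$

Let $\pi_0$ choose a maximizing action at each state. Under $\pi_0$,

$$u(s)=E\big[e^{-\sum_{n<N}D}u(s_N)\big]\le Ee^{-\sum_{n<N}D}.$$

Letting $N\to\infty$ shows that $\pi_0$ attains $u$. Under any strategy, $u(s_n)\ge E[e^{-\sum_{i\ge n}D}\mid\mathcal F_n]$. So by (L), $u(s_n)\to1$ almost surely on $\{\Sigma D<\infty\}$.

Put $R=\{u>1/2\}$ and $T=\{u>3/4\}$, and allow only the action $\pi_0(s)$ at states $s\in R$.

*Reaching $T$.* In this smaller MDP, follow $\sigma^*$ until $R$ is reached, which happens almost surely, and then follow $\pi_0$ forever. Let $\theta$ be the hitting time of $T$. By the preceding paragraph and Jensen's inequality,

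$$E\big[e^{-\sum_{n<\theta}c/\eta};\ \theta<\infty\big]\ \ge\ \tfrac12e^{-2\varepsilon/\eta}\ >\ \tfrac25.$$

Lemma 7(a) now gives an MD strategy $\pi$ that agrees with $\pi_0$ on $R$ and reaches $T$ almost surely from every state, with expected $c$-cost at most $2\eta$ until then.

*Correctness of $\pi$.* Let $g=(u-1/2)^+$ and $a=\pi(s)$. For $s\in R$,

$$ag\ge au-\tfrac12=e^{D(s,a)}u(s)-\tfrac12\ge g(s)+D(s,a)/2.$$

For $s\notin R$ we have $ag\ge0=g(s)$. So under $\pi$, the sequence $g(s_n)$ is a submartingale in $[0,1/2]$, and

$$E\sum_{n:\,s_n\in R}D\le1.\tag{4}$$

The set $T$ is almost surely visited infinitely often, so $\lim g(s_n)\ge1/4$. The play therefore eventually stays in $R$, and (4) gives $\Sigma D<\infty$ almost surely.

It remains to bound the $c$-cost. Inside $R$ its expectation is at most $\eta$, by (4). Every step outside $R$ belongs to one of the successive trips from $S\setminus R$ to $T$. Each trip is almost surely completed and is an upcrossing of $[0,1/4]$ by $g(s_n)$. By Doob's upcrossing inequality, the expected number of trips is at most 2. Each trip has conditional expected cost at most $2\eta$. Thus $E\Sigma c\le5\eta=50\varepsilon$. ∎

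### Parts 3 and 4

Take any $x\le y$ in Cantor space and any MDP with a set $F$ of states. Put

$$A_i=\begin{cases}S&\text{if }x_i=1,\\F&\text{if }x_i=0,\ y_i=1,\\\emptyset&\text{if }y_i=0.\end{cases}$$

The payoff is then $\varphi(y)$ on $\mathsf{GF}F$ and $\varphi(x)$ otherwise.

If $\varphi$ is not antitone, choose $x\le y$ with $\varphi(x)<\varphi(y)$. The payoff is an increasing affine function of the Büchi indicator, so (N1) and (N2) give part 3.

If $\varphi$ is antitone and not constant, take $x=00\dots$ and $y=11\dots$. Then $\varphi(x)>\varphi(y)$, and the payoff is an increasing affine function of the co-Büchi indicator. So (N3) gives part 4. ∎

## 8. Proofs of the corollaries

**Corollary 3.** Let $n_k=\min\{n:G(n)>k\}$. Use a counter that starts at 1 and, at each step, moves from $k$ to $k+1$ with probability $\varepsilon2^{-k}/(n_k+1)$. This is a random clock. Together with the bit from Theorem 1, it forms a transducer with memory $\mathbb N\times\{0,1\}$.

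The counter reaches $k+1$ before time $n_k$ with probability at most $\varepsilon2^{-k}$. By a union bound, $\kappa_n\le G(n)$ for all $n$ with probability at least $1-\varepsilon$. By Borel–Cantelli, this holds for all large $n$ almost surely. At most $2\kappa_n$ modes are used up to time $n$. ∎

**Corollary 4.** The objective is $\bigcup_m\mathsf{GF}\{r>1/m\}$, so Theorem 1 gives the upper bound.

For the lower bounds, take the MDP $\mathcal N$ from (N1), respectively (N2), with initial state $z$ and Büchi set $F$. Form disjoint copies $\mathcal N_1,\mathcal N_2,\dots$. Give reward $1/m$ to the $F$-states of $\mathcal N_m$ and reward 0 to all other states. At every state of $\mathcal N_m$, add a *jump* action leading to the copy of $z$ in $\mathcal N_{m+1}$.

The resulting MDP is finitely branching. A play satisfies $\limsup r(s_n)>0$ exactly when it makes finitely many jumps and visits copies of $F$ infinitely often. From every state one can jump once and then win with probability at least $1/2$. By Lemma 5 with zero cost, there is an almost surely winning strategy.

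Now fix a Markov, respectively finite-memory, strategy from the copy of $z$ in $\mathcal N_1$. Condition on entering $\mathcal N_m$ at a given time, and in the finite-memory case also on the memory mode. Replacing jumps by fixed original actions turns the continuation into a strategy of the same class in $\mathcal N$.

By (N1), respectively (N2), the conditional probability of never jumping again and visiting $F$ infinitely often is therefore 0. Summing over the countably many conditions shows that the strategy wins with probability 0. ∎
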